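# The higher Bruhat orders of types B and C and their homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov, Karzanov and Koshevoy proposed to define higher Bruhat orders of types B and C by means of the symmetric cubillages of a cyclic zonotope $Z(n,d)$. They conjectured that the graph of symmetric raising flips has a single source and a single sink. We prove this conjecture for all $n$ and $d$. We then give generating relations between the saturated chains issuing from the least element, and we show that the proper part of the order has the homotopy type of a sphere of dimension $\lceil (n-d)/2\rceil-2$. The main tool is a square-zero operator on the chain complex of the lowering flips of a cubillage, modelled on the contraction of Street's orientals due to Ara and Maltsiniotis.

## Introduction

The higher Bruhat orders $B(n,d)$ were introduced by Manin and Schechtman [MS]. The first of them, $B(n,1)$, is the weak order on the symmetric group, and the elements of $B(n,d+1)$ are the commutation classes of maximal chains of $B(n,d)$. Following Kapranov and Voevodsky [KV] and Ziegler [Z], an element of $B(n,d)$ can be viewed as a cubillage (a fine zonotopal tiling) of the cyclic zonotope $Z(n,d)$. It is determined by its inversion set, which is a *consistent* family of $(d+1)$-subsets of $\{1,\dots,n\}$. A raising flip adds one member to this family. The basic theorem of the subject says that $B(n,d)$ has a least and a greatest element, the standard and the antistandard cubillage. Rambau [R] proved that its proper part has the homotopy type of a sphere.

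It is natural to look for such orders for other Coxeter groups. Shelley-Abrahamson and Vijaykumar [SV] constructed the first two levels in type B. Danilov, Karzanov and Koshevoy [DKK1] proposed a definition of types B and C at every level. They consider the cubillages whose inversion set is invariant under the reflection $i\mapsto i^\circ=n+1-i$, and three kinds of symmetric flips:

- a *simple* flip adds one symmetric set;
- a *double* flip adds a set and its mirror image;
- a *barrel* flip adds all the $(d+1)$-subsets of a symmetric $(d+2)$-set.

We write $SB(n,d)$ for the resulting ordered set. For $d=1$ it is the weak order on the hyperoctahedral group.

Conjecture 1 of [DKK1] asserts that the theorem of Manin and Schechtman survives: the standard cubillage is the only source of the graph of symmetric raising flips, and the antistandard cubillage is its only sink. Besides the classical case $d=1$, this was known for $d=2$, by a planar argument [DKK1, Proposition 6.3]. It was also known for $n$ even and $d$ odd, where there are no barrels [DKK1, DKK2]. To our knowledge the general case, and in particular every even $d\ge4$, has remained open. The difficulty is that a flip and its mirror image may overlap without the barrel they span being flippable (see Example 5.4). Our main result settles the conjecture.

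**Theorem A.** *For all $n>d\ge1$, the standard cubillage is the least element of $SB(n,d)$ and the antistandard cubillage is its greatest element.*

The method gives two further results. The first extends to all $d$ the theorem of Matsumoto and Tits on reduced words in the hyperoctahedral group. The second is the analogue of Rambau's theorem.

**Theorem B.** *Any two saturated chains from the least element of $SB(n,d)$ to a given element are connected by braid moves, of which there is one for each two-dimensional face.*

**Theorem C.** *The proper part of $SB(n,d)$ has the homotopy type of a sphere of dimension $\lceil (n-d)/2\rceil-2$.*

The idea of the proof comes from the work of Ara and Maltsiniotis on Street's orientals [AM]. They contract the chain complex of a simplex by the operator that adds the first vertex, and that vanishes when this vertex is already present. This operator has square zero. It produces a quasi-initial object of the oriental, a higher categorical form of least element, and they reach more general complexes by reducing locally to a simplex. A contraction of this kind singles out one end of $\{1,\dots,n\}$, so it cannot commute with the reflection. However, it implies acyclicity, and acyclicity modulo 2 passes to the fixed points of an involution.

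We proceed as follows. To a non-empty consistent set $X$ we associate a simplicial complex $\Delta(X)$ whose vertices are the ordinary lowering flips of $X$. Let $k$ be the largest integer occurring in $X$. We show that once the vertices not containing $k$ have been fixed, the admissible vertices containing $k$ form a non-empty full simplex. Applying the contraction to each of these simplices pairs off all the simplices of $\Delta(X)$, including the empty one. Their number is therefore even. If $X$ is symmetric, the reflection fixes the empty simplex, so it must fix another one. A minimal non-empty invariant simplex is exactly a simple, double or barrel flip. This proves Theorem A. Replacing the parity count by Smith's theorem gives Theorem B, and Theorem C follows from a sharper form of Theorem A.

We end with some related texts. The deletion of an extreme element is a classical tool for the spaces of subdivisions of cyclic zonotopes and polytopes; see Sturmfels and Ziegler [SZ], Rambau and Santos [RS], and Athanasiadis [A]. Proposition 2.3 is a form of the stackability used in those works. For cubillages it goes back to [MS] and [Z], and it is also proved by Felsner and Weil [FW]. We include a proof in order to be self-contained. The topology of intervals in type A is studied by McConville [M] and Poliakova [P], and affine type A by Billey, Chau and Liu [BCL].

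### Plan of the article

The first section fixes the terminology for signotopes. The second describes the extensions of a weak signotope by a last element. In the third section we define the complex $\Delta(X)$, and in the fourth we contract it. The fifth section recalls the definition of $SB(n,d)$ and proves Theorem A. The sixth and seventh sections are devoted to Theorems B and C. In the appendix we show that, for $n$ even and $d$ odd, $SB(n,d+1)$ parametrizes the commutation classes of maximal chains of $SB(n,d)$.

## 1. Notation and terminology for signotopes

**1.1.** We put $[n]=\{1,\dots,n\}$, and we abbreviate $A\cup\{x\}$ and $A\smallsetminus\{x\}$ to $A\cup x$ and $A\smallsetminus x$. Let $E$ be a finite totally ordered set and let $r\ge1$. The *packet* of a subset $P=\{p_0<\dots<p_r\}$ of $E$ is the sequence of $r$-sets
$$(P\smallsetminus p_0,\ P\smallsetminus p_1,\ \dots,\ P\smallsetminus p_r).$$
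Two distinct $r$-sets belong to a common packet if and only if they share $r-1$ elements. That packet is then unique.

**1.2.** Order the signs by $-<0<+$. A *weak signotope* of rank $r$ on $E$ is a map $S:\binom Er\to\{-,0,+\}$ such that, on every packet:

a) $S$ is monotone, that is, non-decreasing or non-increasing;

b) $S$ has at most one zero, or is identically zero.

A *signotope* is a weak signotope without zeros. A subset $X\subset\binom Er$ is *consistent* if the map equal to $+$ on $X$ and to $-$ elsewhere is a signotope. The complement of a consistent set is consistent. A weak signotope $S$ determines two consistent sets,
$$\lfloor S\rfloor=\{A\mid S(A)=+\},\qquad \lceil S\rceil=\{A\mid S(A)\ne-\}.$$

For $E=[n]$ and $r=d+1$, the consistent sets are the inversion sets of the cubillages of $Z(n,d)$ [Z]. The empty set corresponds to the standard cubillage and $\binom{[n]}r$ to the antistandard one. Weak signotopes correspond to arbitrary zonotopal subdivisions. The proofs below use only the combinatorial definitions.

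**1.3.** Let $S$ be a weak signotope of rank $r$. A subset $C\subset E$ is *null* if $|C|\ge r$ and $S$ vanishes on $\binom Cr$. A *cell* of $S$ is a maximal null subset.

**Lemma 1.4.** *Two distinct cells of $S$ have at most $r-2$ elements in common.*

*Proof.* Suppose that two cells $C$ and $C'$ contain the same $(r-1)$-set $F$, and that there exists $c\in C'\smallsetminus C$. We claim that $S(G\cup c)=0$ for every $(r-1)$-subset $G$ of $C$.

This holds for $G=F$. Suppose that it holds for $G$, and that $G'\subset C$ is obtained from $G$ by exchanging one element. The packet of $G\cup G'\cup c$ contains the two zeros $G\cup c$ and $G\cup G'$, so $S(G'\cup c)=0$. Any two $(r-1)$-subsets of $C$ are linked by such exchanges, and the claim follows.

Thus $C\cup c$ is null, which contradicts the maximality of $C$. Hence $C'\subset C$, and $C'=C$. ∎

**Lemma 1.5.** *For each cell $C$ of $S$, let $T_C$ be a weak signotope of rank $r$ on $C$. The map that agrees with $T_C$ on each $\binom Cr$, and with $S$ elsewhere, is a weak signotope. Its cells are the cells of the $T_C$.*

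*Proof.* The map is well defined by Lemma 1.4. A packet on which $S$ vanishes identically lies in some $\binom Cr$, and the conditions for it hold because they hold for $T_C$. Any other packet contains at most one zero of $S$, and replacing this zero by an arbitrary sign preserves (a) and (b). Finally, a null set of the new map is null for $S$, so it lies in a cell of $S$. ∎

We say that the weak signotope of Lemma 1.5 is obtained from $S$ by *substitution*.

## 2. Extension of a weak signotope by a last element

**2.1.** Let $S$ be a weak signotope of rank $r$ on $E$. Call two $(r-1)$-subsets of $E$ *equivalent* if they are equal or lie in a common cell. By Lemma 1.4 this is an equivalence relation. Its classes are called *nodes*. A node consists either of all the $(r-1)$-subsets of a cell, or of a single $(r-1)$-set lying in no cell. The *support* of the node is that cell or that set.

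We define a directed graph $\Gamma(S)$ on the set of nodes. For every $A=\{a_0<\dots<a_{r-1}\}$ with $S(A)\neq0$ and all $i<j$, it has an arc between the nodes of $A\smallsetminus a_i$ and $A\smallsetminus a_j$. This arc points towards $A\smallsetminus a_j$ if $S(A)=+$, and towards $A\smallsetminus a_i$ if $S(A)=-$.

Now let $S:\binom{[n]}r\to\{-,0,+\}$ be any map. We write $S'$ for its restriction to $\binom{[n-1]}r$, and we put
$$m(F)=S(F\cup n),\qquad F\in\tbinom{[n-1]}{r-1}.$$

**Lemma 2.2.** *The map $S$ is a weak signotope if and only if $S'$ is a weak signotope and the following conditions hold:*

i) *$m$ is constant on each node of $S'$;*

ii) *$m$ is non-decreasing along each arc of $\Gamma(S')$;*

iii) *$m$ does not vanish at both ends of an arc of $\Gamma(S')$.*

*Proof.* The packets not governed by $S'$ are those of the sets $A\cup n$, with $A=\{a_0<\dots<a_{r-1}\}\subset[n-1]$. On such a packet $S$ takes the values
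$$m(A\smallsetminus a_0),\ \dots,\ m(A\smallsetminus a_{r-1}),\ S'(A).$$
If $S'(A)=+$ (resp. $-$), conditions (a) and (b) say that the first $r$ values are non-decreasing (resp. non-increasing) and contain at most one zero. This gives (ii) and (iii).

If $S'(A)=0$, they say that the first $r$ values are equal. Since the $(r-1)$-subsets of a cell are linked by exchanges, this gives (i). ∎

**Proposition 2.3.** *For every weak signotope $S$, the graph $\Gamma(S)$ has no directed cycle.*

*Proof.* We take $E=[n]$ and argue by induction on $n$, for all ranks at once. If $r=1$ or $n<r$, there are no arcs. Otherwise $S'$ is a weak signotope of rank $r$ on $[n-1]$. The list of values in the preceding proof shows that $m$ is a weak signotope of rank $r-1$ on $[n-1]$.

Define the *level* of an $(r-1)$-set $F\subset[n]$ to be $0$ if $n\in F$, and $m(F)$ otherwise. The level is constant on the nodes of $S$. Indeed, it is zero on a cell containing $n$, and a cell not containing $n$ is a cell of $S'$, to which 2.2(i) applies.

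The level is also non-decreasing along arcs. For an arc coming from a set $A\not\ni n$, this is 2.2(ii). Consider an arc coming from $A=F\cup n$, so that $m(F)=S(A)\neq0$. Either both its ends contain $n$, or it joins $F$ to a set of level $0$. In the latter case it points towards $F$ if $m(F)=+$, and away from $F$ if $m(F)=-$.

A directed cycle therefore lies within a single level.

If this level is not zero, all the arcs of the cycle come from sets not containing $n$. Equivalent sets of this level are equal or lie in a common cell of $S'$. We obtain a directed cycle of $\Gamma(S')$.

If the level is zero, then by 2.2(iii) all the arcs of the cycle come from sets $F\cup n$. They have the form $G\cup n\to G'\cup n$, where $G\to G'$ is an arc of $\Gamma(m)$. Moreover, if $G_1\cup n$ and $G_2\cup n$ lie in a cell $C$ of $S$, then $G_1$ and $G_2$ lie in $C\smallsetminus n$, which is null for $m$. We obtain a directed cycle of $\Gamma(m)$.

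Both cases contradict the induction hypothesis. ∎

## 3. The simplicial complex associated to a consistent set

*From now on we fix $d\ge1$ and put $r=d+1$.*

**3.1.** A *window* of a finite totally ordered set $C$ is a set of $r$ consecutive elements of $C$. For a weak signotope $S$ of rank $r$, we write $v(S)$ for the set of all the windows of all its cells. A *lower face* of a consistent set $X$ is a weak signotope $S$ such that $\lceil S\rceil=X$.

**Lemma 3.2.** *Let $J$ be a set of windows of $C$. There is a weak signotope $T$ on $C$, with values in $\{0,+\}$, such that $v(T)=J$.*

*Proof.* List the windows of $C$ in their natural order, and divide $J$ into maximal runs of successive windows. The union of a run is an interval of $C$, and two of these intervals share at most $r-2$ elements. Let $T$ be zero on the $r$-subsets of these intervals, and $+$ elsewhere.

Suppose that $P=\{p_0<\dots<p_r\}$ lies in none of the intervals. If $P\smallsetminus p$ lies in one of them, then $p=p_0$ or $p=p_r$. The sets $P\smallsetminus p_0$ and $P\smallsetminus p_r$ cannot both be zeros: they share $r-1$ elements, so they would lie in the same interval, which would contain $P$. Hence $T$ has at most one zero on the packet of $P$, and this zero is at an end.

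Thus $T$ is a weak signotope. The $r$-subsets of a null set are linked by exchanges, so they all lie in the same interval. The cells of $T$ are therefore the intervals above, and $v(T)=J$. ∎

**Proposition 3.3.** *Let $X$ be a consistent set. The map $S\mapsto v(S)$ is injective on the lower faces of $X$. Every subset of $v(S)$ is of the form $v(T)$, for a lower face $T$ of $X$ obtained from $S$ by substitution.*

*Proof.* Join two members of $v(S)$ when they share $r-1$ elements. Successive windows of a cell are joined, and windows of distinct cells are not, by Lemma 1.4. The cells of $S$ are thus the unions of the connected components of $v(S)$. Together with $X$, the cells determine $S$.

For the second assertion, apply Lemma 3.2 in each cell, and then Lemma 1.5. ∎

**3.4.** By this proposition, the sets $v(S)$, for $S$ a lower face of $X$, are the simplices of a simplicial complex $\Delta(X)$. We call it the *complex of flips* of $X$. We always count the empty set among its simplices; it corresponds to the signotope of $X$. If $A$ is a vertex of $\Delta(X)$, the corresponding lower face has $A$ as its only zero, so $X\smallsetminus A$ is consistent.

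## 4. Contraction of the complex of flips

*In this section we fix a non-empty consistent set $X\subset\binom{[n]}r$, and we write $k$ for the largest integer belonging to a member of $X$.*

**4.1.** For a simplex $\tau$ of $\Delta(X)$, let $\tau'$ be the set of vertices of $\tau$ that do not contain $k$.

**Lemma 4.2.** *Let $\sigma$ be a simplex of $\Delta(X)$, possibly empty, none of whose vertices contains $k$. There is a non-empty set $V(\sigma)$ of vertices containing $k$ such that*
$$\{\tau\in\Delta(X)\mid \tau'=\sigma\}=\{\sigma\cup J\mid J\subset V(\sigma)\}.$$

*Proof.* A lower face of $X$ takes the value $-$ outside $\binom{[k]}r$. Conversely, the extension by $-$ of a weak signotope on $[k]$ is a weak signotope on $[n]$, because a packet not contained in $\binom{[k]}r$ meets it at most in its last term. We may thus assume that $k=n$. Put
$$M=\{F\in\tbinom{[n-1]}{r-1}\mid F\cup n\in X\}.$$
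This set is non-empty.

Let $S_0$ be a lower face of $X$, with restriction $S'$ to $[n-1]$. We determine all the lower faces $S$ of $X$ that restrict to $S'$. They are given by the maps $m$ that satisfy the conditions of Lemma 2.2 and take the value $-$ exactly outside $M$.

Since $S_0$ is one of them, $M$ is a union of nodes of $S'$, and no arc of $\Gamma(S')$ leaves $M$. Let $\Sigma$ be the set of nodes in $M$ that receive no arc from a node in $M$. By Proposition 2.3, $\Sigma$ is non-empty. Conditions (ii) and (iii) now say exactly that the nodes on which $m$ vanishes belong to $\Sigma$. Hence the faces $S$ correspond bijectively to the subsets $W$ of $\Sigma$, with $m=0$ on $W$ and $m=+$ on the rest of $M$.

Write $C_w$ for the support of a node $w$. The cells of the face $S$ attached to $W$ are the sets $C_w\cup n$, for $w\in W$, together with the cells of $S'$ whose node is not in $W$. Let $A_w$ be the last window of $C_w\cup n$. We obtain
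$$v(S)=v(S')\cup\{A_w\mid w\in W\}.$$

In particular $v(S)'=v(S')$. By Proposition 3.3, applied to the restriction of $X$ to $[n-1]$, this set determines $S'$. It remains to choose $S_0$ with $v(S_0)=\sigma$ and to put $V(\sigma)=\{A_w\mid w\in\Sigma\}$. ∎

**4.3.** Let $U$ be a set of vertices of $\Delta(X)$ that includes all the vertices containing $k$. Let $\Delta_U(X)$ be the subcomplex induced on $U$, and let $(K,\partial)$ be its augmented chain complex over $\mathbb F_2$. For each $\sigma$ as in Lemma 4.2, choose a vertex $a(\sigma)\in V(\sigma)$. Define a linear map $h:K\to K$ of degree one by
$$h(\tau)=\begin{cases}\tau\cup\{a(\tau')\}&\text{if }a(\tau')\notin\tau,\\ 0&\text{otherwise.}\end{cases}$$
It is well defined by Lemma 4.2, and $h^2=0$. On the simplices with a given $\tau'$, it is the reduction modulo 2 of the contraction of a simplex in [AM, Proposition 6.3].

**Theorem 4.4.** *The complex $\Delta_U(X)$ has an even number of simplices, counting the empty one. Its reduced homology with coefficients in $\mathbb F_2$ is zero.*

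*Proof.* The map $h$ induces a bijection from the simplices $\tau$ such that $a(\tau')\notin\tau$ onto those such that $a(\tau')\in\tau$. This proves the first assertion.

For the second, write $\partial=\partial_0+\partial_1$, where $\partial_0$ removes a vertex containing $k$ and $\partial_1$ removes a vertex not containing $k$. Both $\partial_0$ and $h$ preserve $\tau'$. The simplices with $\tau'=\sigma$, equipped with $\partial_0$, span a copy of the augmented chain complex of the full simplex on $V(\sigma)$. On this copy $h$ is the cone on $a(\sigma)$. Hence $\partial_0h+h\partial_0=1$, and
$$\partial h+h\partial=1+N,\qquad N=\partial_1h+h\partial_1.$$
The operator $N$ lowers the cardinality of $\tau'$, so it is nilpotent. Thus $\partial h+h\partial$ is an automorphism of the complex $K$ that is homotopic to zero. It follows that $K$ is acyclic. ∎

## 5. The higher Bruhat orders of types B and C

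**5.1.** Let $n\ge r$. The reflection $i\mapsto i^\circ=n+1-i$ acts on the subsets of $[n]$, on families of subsets and on sign maps. An object is *symmetric* if it is fixed by this action. The reflection sends the packet of $P$ to the packet of $P^\circ$ read backwards. It therefore preserves weak signotopes and consistent sets.

A *barrel* is a family $\binom Pr$, where $P$ is a symmetric $(r+1)$-set. Distinct barrels are disjoint. Indeed, let $A\in\binom Pr$. If $A\neq A^\circ$, then $P=A\cup A^\circ$. If $A=A^\circ$, then $P$ is obtained from $A$ by adding the fixed point of the reflection.

A *block* is either a barrel, or an orbit $\{A,A^\circ\}$ of $r$-sets that is contained in no barrel. The blocks form a partition of $\binom{[n]}r$. On the packet of a symmetric set, a symmetric signotope is both monotone and palindromic, hence constant. So every symmetric consistent set is a union of blocks. We record a consequence:

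$(*)$ *if $X$ and $X\smallsetminus L$ are symmetric and consistent, and $L\subset X$ is a barrel or an orbit, then $L$ is a block.*

**5.2.** Let $SB(n,d)$ be the set of symmetric consistent subsets of $\binom{[n]}r$. A *symmetric raising flip* is a pair $(Y,X)$ of such sets with $Y\subset X$ and $X\smallsetminus Y$ a block. It is simple, double or a barrel flip according as this block has one element, has two elements or is a barrel. These are the flips of [DKK1], expressed in terms of inversion sets.

We write $Y\le X$ if a sequence of symmetric raising flips leads from $Y$ to $X$. This is a partial order, whose covering relations are the flips. It is graded by the number of blocks, and complementation reverses it.

If $X$ is symmetric, the reflection acts simplicially on $\Delta(X)$.

**Proposition 5.3.** *Let $X\in SB(n,d)$. The map $v(S)\mapsto\lfloor S\rfloor$ restricts to a bijection from the orbits of vertices that are simplices of $\Delta(X)$ onto the elements covered by $X$ in $SB(n,d)$.*

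*Proof.* Suppose that $v(S)=\{A,A^\circ\}$, and recover the cells of $S$ as in the proof of Proposition 3.3. If $|A\cap A^\circ|=r-1$, the only cell is $A\cup A^\circ$, and the zeros of $S$ form a barrel. Otherwise the cells are $A$ and $A^\circ$, which may coincide, and the zeros of $S$ form an orbit. In both cases $\lfloor S\rfloor$ is symmetric and consistent. By $(*)$ it is covered by $X$. The map is injective because $X$ and $\lfloor S\rfloor$ determine $S$.

Conversely, let $L\subset X$ be a block such that $X\smallsetminus L$ is consistent. Let $S$ be $0$ on $L$, $+$ on $X\smallsetminus L$, and $-$ elsewhere. If $L=\binom Pr$ is a barrel, then $S$ vanishes on the packet of $P$. Apart from this case, a packet contains at most one member of $L$.

Consider a packet containing exactly one member of $L$. Replacing the corresponding zero by $+$ or by $-$ gives a monotone sequence. If the other entries are not all equal, these two sequences are monotone in the same direction, and so is $S$. If the other entries are all equal, the zero must be at an end, and $S$ is again monotone.

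Thus $S$ is a lower face of $X$. The set $v(S)$ is $L$ if $L$ is an orbit, and it consists of the two windows of $P$ if $L=\binom Pr$. In both cases it is an orbit. ∎

**Example 5.4.** Let $n=5$ and $d=2$, and let $X$ be the complement of $\{134,234,235\}$. The vertices of $\Delta(X)$ are $124$, $135$ and $245$. The mirror flips $124$ and $245$ do not span an edge, since removing the barrel of $1245$ destroys consistency on the packet of $1235$. The complex $\Delta(X)$ is the path with successive vertices $124$, $135$, $245$. Its middle vertex gives the only symmetric lowering flip.

**Theorem 5.5.** *Let $X\in SB(n,d)$ be non-empty, and let $k$ be the largest integer belonging to a member of $X$. There is a block $L\subset X$ such that $X\smallsetminus L$ is consistent and every member of $L$ contains $k$ or $k^\circ$.*

*Proof.* Let $U$ be the set of vertices of $\Delta(X)$ that contain $k$ or $k^\circ$. The reflection is an involution of the set of simplices of $\Delta_U(X)$, and this set has even cardinality by Theorem 4.4. The involution fixes the empty simplex. It therefore also fixes a non-empty simplex $\tau$.

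Choose $A\in\tau$. Then $\{A,A^\circ\}\subset\tau$ is a simplex, and Proposition 5.3 gives a block $L$ such that $X\smallsetminus L$ is consistent.

If $L=\{A,A^\circ\}$, its members contain $k$ or $k^\circ$ by the choice of $U$. Otherwise $L=\binom Pr$ with $P=A\cup A^\circ$. The set $P$ contains both $k$ and $k^\circ$, and these are distinct because $r\ge2$. Every $r$-subset of $P$ thus contains one of them. ∎

**Corollary 5.6 (Theorem A).** *The graded poset $SB(n,d)$ has $\varnothing$ as its least element and $\binom{[n]}r$ as its greatest element. Equivalently, the graph of symmetric raising flips has exactly one source and exactly one sink.*

*Proof.* Repeated application of Theorem 5.5 gives $\varnothing\le X$ for every $X$. The other assertion follows by complementation. ∎

## 6. Relations between saturated chains

**6.1.** Let $X\in SB(n,d)$. We define a simplicial complex $\Delta^{\mathrm{sym}}(X)$. Its vertices are the orbits of vertices that are simplices of $\Delta(X)$. A set of orbits is a simplex if its union is a simplex of $\Delta(X)$. By Proposition 5.3, the vertices of $\Delta^{\mathrm{sym}}(X)$ may be identified with the elements covered by $X$.

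A point of $|\Delta(X)|$ is fixed by the reflection if and only if its barycentric coordinates are constant on orbits. The fixed point set is therefore homeomorphic to $|\Delta^{\mathrm{sym}}(X)|$.

**Proposition 6.2.** *If $X\ne\varnothing$, the reduced homology of $\Delta^{\mathrm{sym}}(X)$ with coefficients in $\mathbb F_2$ is zero. In particular this complex is connected.*

*Proof.* By Smith's theorem [Br, Chapter III], the fixed point set of a simplicial involution of a finite $\mathbb F_2$-acyclic complex is $\mathbb F_2$-acyclic. Apply this to $\Delta(X)$, which is acyclic by Theorem 4.4. ∎

**Lemma 6.3.** *Let $S$ be a symmetric weak signotope, and let $Y\in SB(n,d)$ satisfy $\lfloor S\rfloor\subset Y\subset\lceil S\rceil$. Then $\lfloor S\rfloor\le Y$.*

*Proof.* The signotope of $Y$ is obtained from $S$ by substituting, in each cell $C$, the signotope of the consistent set $Y_C=Y\cap\binom Cr$. Suppose that $Y\neq\lfloor S\rfloor$, and choose $C$ with $Y_C\neq\varnothing$.

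If $C=C^\circ$, apply Theorem 5.5 to $Y_C$ on the totally ordered set $C$. It gives a barrel or an orbit $L\subset Y_C$ such that $Y_C\smallsetminus L$ is consistent on $C$.

If $C\ne C^\circ$, the complex $\Delta(Y_C)$ has a vertex $A$, by Theorem 4.4. Then $Y_C\smallsetminus A$ and $Y_{C^\circ}\smallsetminus A^\circ$ are consistent on $C$ and $C^\circ$, and we put $L=\{A,A^\circ\}$.

In both cases $Y\smallsetminus L$ is consistent by Lemma 1.5. It is symmetric and contains $\lfloor S\rfloor$, and it is covered by $Y$ by $(*)$. We conclude by induction on $|Y|$. ∎

**6.4.** A *two-dimensional face* is a symmetric weak signotope $S$ such that $v(S)$ consists of two orbits. A cell with $d+j$ elements has $j$ windows, so there are three possibilities:

- the zeros of $S$ form two blocks that can be flipped independently;
- $S$ has two cells, exchanged by the reflection, with $d+2$ elements each;
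- $S$ has a single cell, which is symmetric and has $d+3$ or $d+4$ elements.

The two orbits give two elements $Y_1,Y_2$ covered by $\lceil S\rceil$. Both contain $\lfloor S\rfloor$, by Proposition 3.3. By Lemma 6.3 we may choose saturated chains $c_1(S)$ and $c_2(S)$ from $\lfloor S\rfloor$ to $\lceil S\rceil$ that pass through $Y_1$ and $Y_2$ respectively.

Fix such a choice for every two-dimensional face. A *braid move* on a saturated chain replaces a segment $c_1(S)$ by $c_2(S)$, or conversely. For $d=1$, the three possibilities give the usual relations of lengths $2$, $3$ and $4$.

**Theorem 6.5 (Theorem B).** *For every $X\in SB(n,d)$, any two saturated chains from $\varnothing$ to $X$ are connected by a sequence of braid moves.*

*Proof.* We argue by induction on the rank of $X$, the case $X=\varnothing$ being trivial. By the induction hypothesis and Corollary 5.6, the chains whose last step is a given flip $(Y,X)$ form a non-empty set, and any two of them are connected by braid moves. By Proposition 6.2, it is then enough to consider an edge $\{Y_1,Y_2\}$ of $\Delta^{\mathrm{sym}}(X)$, and to connect one chain through $Y_1$ to one chain through $Y_2$.

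This edge comes from an invariant simplex $v(S)$ consisting of two orbits. The lower face $S$ is symmetric by Proposition 3.3, so it is a two-dimensional face. By Corollary 5.6 there is a saturated chain $c$ from $\varnothing$ to $\lfloor S\rfloor$. The chains obtained by following $c$ with $c_1(S)$ and with $c_2(S)$ differ by one braid move. ∎

**Remark 6.6.** Smith's theorem controls only the homology modulo 2. We do not know whether $\Delta^{\mathrm{sym}}(X)$ is always contractible for $X\neq\varnothing$.

## 7. The homotopy type of the higher Bruhat orders of types B and C

The *proper part* $\overline Q$ of a bounded poset $Q$ is obtained by removing its least and greatest elements. The argument of this section follows Rambau's suspension lemma [R]. The new ingredient is Lemma 7.2, which rests on Theorem 5.5.

**7.1.** Suppose that $n\ge d+3$. Put $R=SB(n,d)$, and let $Q\simeq SB(n-2,d)$ be the analogous poset on $\{2,\dots,n-1\}$. Let $O$ be the family of $r$-subsets of $[n]$ that contain $1$ or $n$. Define $f:R\to Q$ and $i,j:Q\to R$ by
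$$f(X)=X\smallsetminus O,\qquad i(Y)=Y,\qquad j(Y)=Y\cup O.$$

The set $i(Y)$ is consistent, because the packet of a set containing $1$ or $n$ has at most one term outside $O$, and this term is at an end. By complementation $j(Y)$ is consistent as well. Every block is either contained in $O$ or disjoint from it, so the three maps are order preserving. Clearly $fi=fj=1_Q$.

**Lemma 7.2.** *For every $X\in R$, we have $if(X)\le X\le jf(X)$.*

*Proof.* If $X$ meets $O$, then the integer $k$ of Theorem 5.5 is $n$, since $X$ is symmetric. That theorem removes from $X$ a block contained in $O$. Iterating gives the first inequality. The second follows by complementation. ∎

**Lemma 7.3.** *Let $X\in\overline R$. If $f(X)$ is the least element of $Q$, then $[r]\in X$. If $f(X)$ is the greatest element of $Q$, then $[r]\notin X$.*

*Proof.* Choose $A\in X$ with $\max A-\min A$ minimal. Suppose that $A$ is not an interval of integers, and take $c\notin A$ between its extreme elements. Then $A$ is an interior term of the packet of $A\cup c$. By consistency $X$ contains an end of this packet, which contradicts minimality. So $A$ is an interval.

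If $f(X)=\varnothing$, then $A\in O$, so $A=[r]$ or $A=[r]^\circ$. By symmetry $[r]\in X$. The second assertion follows by complementation. ∎

**Theorem 7.4 (Theorem C).** *For $n>d\ge1$, the proper part of $SB(n,d)$ is homotopy equivalent to a sphere of dimension $\lceil (n-d)/2\rceil-2$.*

*Proof.* If $n=d+1$ or $n=d+2$, there is a single block. The proper part is then empty, and it is the sphere of dimension $-1$.

Suppose that $n\ge d+3$, and use the notation of 7.1. Put $Q_1=Q\times\{0<1\}$. The order complex of $\overline{Q_1}$ is homeomorphic to the suspension of that of $\overline Q$ [W]. By induction, it is enough to show that $\overline R$ and $\overline{Q_1}$ are homotopy equivalent.

Define $g:R\to Q_1$ by $g(X)=(f(X),\varepsilon)$, where $\varepsilon=1$ if $[r]\in X$ and $\varepsilon=0$ otherwise. Define $s:Q_1\to R$ by $s(Y,0)=i(Y)$ and $s(Y,1)=j(Y)$. The map $g$ is order preserving. So is $s$, since $i(Y)\le j(Y)$ by Lemma 7.2. We have $gs=1$. By Lemma 7.3 the map $g$ sends $\overline R$ into $\overline{Q_1}$, and $gs=1$ implies that $s$ sends $\overline{Q_1}$ into $\overline R$.

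To a chain $X_0<\dots<X_t$ of $\overline R$, associate the subposet
$$D=\overline R\cap[\,if(X_0),\ jf(X_t)\,].$$
It grows with the chain. By Lemma 7.2 it contains the chain and its image under $sg$.

If $f(X_0)$ is not the least element of $Q$, then $if(X_0)$ is a least element of $D$. If $f(X_t)$ is not the greatest element of $Q$, then $jf(X_t)$ is a greatest element of $D$. One of these two cases occurs, since otherwise Lemma 7.3 would give $[r]\in X_0$ and $[r]\notin X_t$. Hence $D$ is contractible.

The carrier lemma [Bj, Lemma 10.1] says that two maps carried by the same monotone family of contractible subcomplexes are homotopic. Thus $sg$ is homotopic to the identity of $\overline R$. ∎

## Appendix A. Commutation classes of maximal chains

The purpose of this appendix is to show that the orders with $d$ even, for which Theorem A is new when $d\ge4$, arise from those with $d$ odd as in the construction of Manin and Schechtman. For $d=1$ this amounts to the passage between the two kinds of symmetric rhombus tilings considered in [DKK1].

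**A.1.** Suppose that $n=2m$, that $d$ is odd, and that $n\ge d+2$. There are no symmetric $(r+1)$-sets, so the blocks are the orbits. The terms of a packet lie in distinct blocks.

A maximal chain of $SB(n,d)$ is a total order on the blocks whose initial segments have consistent unions. A *commutation* exchanges two successive blocks that do not meet a common packet. We call a signotope $T$ *skew* if $T(P^\circ)=-T(P)$ for all $P$.

**Lemma A.2.** *The commutation classes of maximal chains of $SB(n,d)$ are in bijection with the skew signotopes of rank $r+1$ on $[n]$.*

*Proof.* A total order on the blocks is a maximal chain if and only if it induces, on each packet, the order of that packet or the opposite order. Given a maximal chain, put $T(P)=+$ in the first case and $T(P)=-$ in the second.

The map $T$ is a signotope, by the argument of [MS]. Let $x<y<z$ belong to an $(r+2)$-set $H$, and suppose that $T(H\smallsetminus x)=T(H\smallsetminus z)\ne T(H\smallsetminus y)$. Then the three sets $H\smallsetminus\{x,y\}$, $H\smallsetminus\{x,z\}$ and $H\smallsetminus\{y,z\}$ are ordered cyclically, which is impossible. The signotope $T$ is skew, because the reflection preserves blocks and reverses packets. Commutations do not change $T$.

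Conversely, let $T$ be a skew signotope of rank $r+1$. The nodes of $\Gamma(T)$ are the $r$-sets, and the reflection is an automorphism of this graph. A directed cycle in the quotient graph would lift to a path from some $A$ to $A$ or to $A^\circ$. This path, followed in the second case by its mirror image, would contradict Proposition 2.3. So the quotient is acyclic.

The maximal chains giving $T$ are exactly the linear extensions of this quotient. They therefore exist. Any two of them are connected by exchanges of successive blocks not joined by an arc, and these exchanges are commutations. ∎

**Proposition A.3.** *For $n$ even and $d$ odd, with $n\ge d+2$, the commutation classes of maximal chains of $SB(n,d)$ are in bijection with the elements of the bounded graded poset $SB(n,d+1)$.*

*Proof.* We use the rotation of signotopes, as in [BFS]. Put $q=r+1$, which is odd. For a signotope $T$ of rank $q$, and with addition modulo $n$, put $(\rho T)(A+1)=-T(A)$ if $n\in A$, and $(\rho T)(A+1)=T(A)$ otherwise.

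On the packet of a set containing $n$, this replaces the sequence $(t_0,\dots,t_q)$ by $(t_q,-t_0,\dots,-t_{q-1})$, which is again monotone. The other sequences are unchanged. Thus $\rho$ permutes the signotopes of rank $q$, and
$$(\rho^mT)(A+m)=(-1)^{e(A)}\,T(A),\qquad e(A)=|A\smallsetminus[m]|.$$

We have $(A+m)^\circ=A^\circ+m$ and $e(A)+e(A^\circ)=q$. Since $q$ is odd, $\rho^mT$ is symmetric if and only if $T$ is skew. The proposition now follows from Lemma A.2 and Corollary 5.6. ∎
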